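\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip}

\newtheorem{thmi}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Q}{\mathsf{Qcoh}}
\DeclareMathOperator{\M}{\mathsf{Mod}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HOM}{\underline{Hom}}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\colim}{colim}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\N}{\mathcal N}
\newcommand{\T}{\mathcal T}
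\newcommand{\V}{\mathcal V}
\renewcommand{\O}{\mathcal O}
\newcommand{\Z}{\mathbb Z}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\g}{\mathfrak g}
\newcommand{\e}{\varepsilon}
\newcommand{\fp}{\mathrm{fp}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\aug}{\mathrm{aug}}
\newcommand{\red}{\mathrm{red}}

\title{Tangent tensor categories of algebraic stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brandenburg defined tangent tensor categories by a universal property among all cocomplete linear tensor categories. For an affine or projective morphism of schemes he identified the tangent tensor category with the category of quasi-coherent modules on the tangent bundle. We determine exactly when this identification holds for a quasi-compact algebraic stack with separated diagonal, over a quasi-compact base with quasi-affine diagonal. It holds if and only if the diagonal is quasi-affine and the morphism is Deligne--Mumford in characteristic $2$. In particular it holds for all morphisms of quasi-compact quasi-separated schemes and algebraic spaces. We also show that tangent tensor categories of locally presentable tensor categories always exist.
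\end{abstract}

\section{Introduction}

\subsection{Background}

A tangent vector on a scheme is a point with values in the dual numbers. Brandenburg \cite[Section 5.12]{Bra14} transferred this description to cocomplete linear tensor categories. If $\E$ is such a category, let $\E[\e]$ be the category of modules over $\O_\E[\e]/\e^2$. The \emph{tangent tensor category} of a cocontinuous tensor functor $\C\to\D$ is defined by a natural equivalence
\[\Hom_{c\otimes/\C}\bigl(T(\D/\C),\E\bigr)\simeq\Hom_{c\otimes/\C}\bigl(\D,\E[\e]\bigr)\]
for all cocomplete linear tensor categories $\E$ over $\C$. He proved
\[T\bigl(\Q(X)/\Q(S)\bigr)\simeq\Q\bigl(T(X/S)\bigr)\]
for affine and for projective morphisms of schemes $X\to S$ \cite[Theorems 5.12.13 and 5.12.17]{Bra14}. He left open whether tangent tensor categories exist in general, and in particular for $\Z$-graded objects \cite[Remark 5.12.3, Example 5.12.4]{Bra14}. How far does the formula extend?

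The neighbouring results of \cite{Bra14} have been generalized considerably. The formula for fiber products is known for all quasi-compact quasi-separated schemes \cite{Bra20} and for many stacks \cite{Ste23}. Tannaka duality, established in \cite{Lur04,Sch12,BC14}, has been extended by Hall and Rydh \cite{HR19} and by Stefanich \cite{Ste23}. For tangent tensor categories we know of no result beyond \cite{Bra14}. Tannaka duality does not settle the question, because it concerns test categories of the form $\Q(Y)$. A general $\E$ need not be abelian, and even an abelian one can behave differently from every $\Q(Y)$.

\subsection{Results}

As in \cite{Bra14}, algebraic stacks are those of \cite{LMB00}, so that diagonals are separated and quasi-compact. The tangent stack $T(X/S)$ comes with a universal morphism $\ev:T(X/S)[\e]\to X$. For every $\E$ over $\Q(S)$ this gives a functor
\[\tau_\E:\Hom_{c\otimes/\Q(S)}\bigl(\Q(T(X/S)),\E\bigr)\to\Hom_{c\otimes/\Q(S)}\bigl(\Q(X),\E[\e]\bigr),\]
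mapping $G$ to $G[\e]\circ\ev^*$. Our main result is the following.

\begin{thmi}[Globalization of tangent stacks]\label{main}
Let $f:X\to S$ be a morphism of quasi-compact algebraic stacks, where $S$ has quasi-affine diagonal. Then $\ev^*$ exhibits $\Q(T(X/S))$ as the tangent tensor category of $f^*$, i.e.\ $\tau_\E$ is an equivalence for all $\E$, if and only if the following two conditions hold:
\begin{enumerate}
\item[\textup{(a)}] The diagonal $X\to X\times_SX$ is quasi-affine.
\item[\textup{(b)}] For every geometric point of $X$ of characteristic $2$, the group scheme of its automorphisms over $S$ is \'etale.
\end{enumerate}
If only \textup{(a)} holds, then $\tau_\E$ is still an equivalence whenever $2:\O_\E\to\O_\E$ is a monomorphism.
\end{thmi}

Thus the formula holds for every morphism of quasi-compact quasi-separated schemes, algebraic spaces or Deligne--Mumford stacks, in all characteristics. Over $\Z[\frac12]$ it holds for all quasi-compact stacks with quasi-affine diagonal. No finite type, flatness or resolution hypothesis is required. On the other hand, it fails for $B\mathbb G_m$ over $\Z$. This failure is not one of existence:

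\begin{thmi}[Existence]\label{existence}
If $\C\to\D$ is a cocontinuous tensor functor between locally presentable linear tensor categories, then $T(\D/\C)$ exists and is locally presentable.
\end{thmi}

The heart of Theorem \ref{main} is an infinitesimal lifting property of smooth morphisms with values in tensor categories (Theorem \ref{lifting}). The obstruction to lifting is a right exact sequence $\O\to W\to\O^r\to0$. Most of the work goes into showing that it is also exact on the left, although $\E$ is not abelian and $X$ may have few vector bundles. It then remains to split extensions of $\O$ by $\O$ over a faithfully flat commutative algebra. The universal associative splitting algebra is faithfully flat, and the commutator of its generators is killed by $2$ (Proposition \ref{selfext}). This is where condition (b) comes from.

\section{Preliminaries}

\subsection{Category theory}\label{prelcat}

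\textbf{1.} Tensor categories are symmetric monoidal, $\Z$-linear and cocomplete, with a tensor product which is cocontinuous in each variable. \emph{Tensor functors are cocontinuous.} The $R$-linear theory is included by working over $\M(R)$. We write $\O$ for the unit and $\Gamma=\Hom(\O,-)$. The identity of an object $P$ is also denoted by $P$, and we use the element notation of \cite[Section 3.3]{Bra14}.

\textbf{2.} If $A$ is a commutative algebra in $\C$, tensor functors $\M(A)\to\E$ correspond to tensor functors $F:\C\to\E$ with an algebra homomorphism $F(A)\to\O$ \cite[Proposition 5.3.1]{Bra14}. The \emph{reduction} of $M\in\E[\e]$ is the cokernel $\red:M\to M/\e$.

\textbf{3.} A \emph{strong epimorphism} in a locally presentable category is a morphism with the left lifting property with respect to monomorphisms. Cokernels are strong epimorphisms, and a monic strong epimorphism is invertible. Strong epimorphisms are closed under composition. They are preserved by left adjoints, hence by tensor functors and tensor products. If $gf$ is a strong epimorphism, so is $g$. They need \emph{not} be stable under pullback.

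\textbf{4.} A tensor category $\E$ is \emph{lfp} if it is locally finitely presentable and its subcategory $\E_\fp$ of finitely presentable objects contains $\O$ and is closed under $\otimes$. Directed colimits in $\E$ are then exact \cite[1.59]{AR94}. A tensor functor between lfp tensor categories is \emph{compact} if it preserves finitely presentable objects. If $\E$ is lfp, so is $\E[\e]$, and an object of $\E[\e]$ is finitely presentable if and only if its underlying object is. The same applies to any regular cardinal $\kappa$ in place of $\aleph_0$.

\textbf{5.} Locally presentable tensor categories are the commutative algebras for the tensor product of locally presentable linear categories. They admit $2$-colimits, and the pushout of $\E\leftarrow\C\to\D$ is the relative tensor product $\E\otimes_\C\D$. Pushouts of compact functors are lfp, with compact structure functors. For lfp $\D$ and locally presentable $\N$, the category $\D\otimes\N$ is that of left exact functors $\D_\fp^{\mathrm{op}}\to\N$. See \cite[Sections 3.2.4 and 4.8.1, Lemma 5.3.2.11]{Lur17}.

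\subsection{Algebraic geometry}\label{prelgeo}

\textbf{1.} From now on a \emph{stack} is a quasi-compact algebraic stack. By \cite[Theorem A, Corollaries B and C]{Ryd23}, $\Q(X)$ is lfp for every stack $X$, and $X$ is a limit of stacks $X_\lambda$ of finite type over $\Z$ with affine transition maps. Pullback functors are compact. If $X$ has quasi-affine diagonal, so has $X_\lambda$ for large $\lambda$. A smooth morphism $U\to X$ with $U$ affine and $\Omega^1_{U/X}$ free is the pullback of such a morphism $U_\lambda\to X_\lambda$. For the last two facts see \cite[Theorem C, Appendix B]{Ryd15}.

\textbf{2.} The tangent stack $TX=T(X/S)$ is defined by $\Hom_S(Y,TX)=\Hom_S(Y[\e],X)$, see \cite[Chapitre 17]{LMB00}. The functor $T$ preserves fiber products. If $X\to S$ is representable, then $TX=\Spec\Sym\Omega^1_{X/S}$. If $U\to X$ is a smooth presentation, then $TU\to U\times_XTX$ is a torsor under the pullback of the vector bundle $T(U/X)$. Hence $TU\to TX$ is a smooth presentation, and it is quasi-affine if $U\to X$ is. The zero section $z:X\to TX$ is affine, because its pullback to $TU$ is $T(U/X)\to TU$.

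\textbf{3.} For an ideal $\m$ in a noetherian ring $A$ and any $A$-module $M$, Deligne's formula \cite[6.9.17]{EGAI} states $\colim_N\Hom_A(\m^N,M)\cong\Gamma(\Spec A\setminus V(\m),\widetilde M)$.

\section{Commutative algebra in a locally presentable tensor category}

In this section all tensor categories are locally presentable.

\subsection{Covers of the unit}

\begin{defi}[Covers]
A \emph{cover} is a strong epimorphism $s:P\to\O$.
\end{defi}

Part 2 of the next lemma is a variant of \cite[Lemma 4.8.9]{Bra14}.

\begin{lemma}[Properties of covers]\label{covers}
Let $s:P\to\O$ be a cover.
\begin{enumerate}
\item Let $t:Y\to Z$ be a morphism. If $s\otimes t$ factors through a subobject of $Z$, so does $t$. In particular $s\otimes t=0$ implies $t=0$.
\item The morphism $s$ is the cokernel of $\delta_s=s\otimes P-P\otimes s:P\otimes P\to P$.
\item \textup{(Cramer's rule.)} If $b:Y\to\O^n$ is a strong epimorphism, there are a cover $s_b:Y^{\otimes n}\to\O$ and a morphism $\sigma:Y^{\otimes n}\otimes\O^n\to Y$ with $b\sigma=s_b\otimes\O^n$.
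\item \textup{(Nakayama's Lemma.)} Let $D=\O\oplus N$ be a trivial square-zero extension. A morphism $\phi:M\to D$ is a cover in $\M(D)$ if and only if $\phi\otimes_D\O$ is a cover.
\end{enumerate}
\end{lemma}

\begin{proof}
1. We have $s\otimes t=t\circ(s\otimes Y)$, and $s\otimes Y$ is a strong epimorphism.

2. Let $s':P'=\coker\delta_s\to\O$ be the induced cover. Then $\delta_{s'}=0$. If $k:K\to P'$ satisfies $s'k=0$, then $s'\otimes k=P'\otimes s'k=0$, and so $k=0$. Hence $s'$ is monic and therefore invertible.

3. Put $s_b=\det\circ\, b^{\otimes n}$. This is a cover, since $\det:(\O^n)^{\otimes n}\to\O$ is a split epimorphism. Define
\[\sigma(y_1\otimes\dots\otimes y_n\otimes v)=\sum_k\det(by_1,\dots,by_{k-1},v,by_{k+1},\dots,by_n)\,y_k.\]
The required equation follows from the usual multilinear Cramer identity for $\Z^n$.

4. Only sufficiency needs a proof. Replace $M$ by $\coker\delta_\phi$. By 2, $\phi\otimes_D\O$ is now invertible. Since $N^2=0$, the action $N\otimes M\to M$ factors through a morphism $j:N=N\otimes(M\otimes_D\O)\to M$, whose cokernel is $M\otimes_D\O=\O$. The composite $\phi j$ is the inclusion $N\to D$. Thus the two components of $\phi:M\to\O\oplus N$ are a cokernel and a retraction of $j$. Hence $\phi$ is invertible.
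\end{proof}

\begin{defi}[Locally split morphisms]
A morphism $j:Y\to Z$ is \emph{locally split} if there are a cover $s:P\to\O$ and a morphism $\rho:P\otimes Z\to Y$ such that $\rho\circ(P\otimes j)=s\otimes Y$.
\end{defi}

\begin{lemma}\label{locsplit}
\leavevmode
\begin{enumerate}
\item Let $j$ be locally split as above, with cokernel $\pi:Z\to C$. Then $j$ is the kernel of $\pi$, and $s\otimes Z=j\rho+\sigma\circ(P\otimes\pi)$ for some $\sigma:P\otimes C\to Z$.
\item Locally split morphisms are stable under tensor functors, tensoring with objects, composition, pushouts and pushout products.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The morphism $s\otimes Z-j\rho$ kills $P\otimes j$, which gives $\sigma$. If $jt=0$, then $s\otimes t=0$, so $j$ is monic. If $\pi t=0$, then $s\otimes t=j\rho(P\otimes t)$, so $t$ factors through $j$ by Lemma \ref{covers}.

2. The first three claims are immediate. For a pushout $Y'\to Y'\sqcup_YZ$, use $s\otimes Y'$ on $P\otimes Y'$ and $\rho$ on $P\otimes Z$. If $j':Y'\to Z'$ is locally split by $(s',\rho')$, then the pushout product $(Y\otimes Z')\sqcup_{Y\otimes Y'}(Z\otimes Y')\to Z\otimes Z'$ is locally split by the cover $s\otimes s'$ and the morphism $\rho\otimes(s'\otimes Z')+(s\otimes Z)\otimes\rho'-\rho\otimes\rho'$.
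\end{proof}

\subsection{Quasi-affine morphisms}

The following adapts the localization technique of \cite{BC14}, \cite{HR19} and \cite{Bra20}.

\begin{prop}[Base change]\label{basechange}
Let $j:V\to Y$ be a quasi-affine morphism of stacks.
\begin{enumerate}
\item Assume that $j$ is an open immersion. Choose $\iota:J\to\O_Y$, with $J$ of finite presentation, whose image $I$ defines the complement of $V$. Then composition with $j^*$ identifies the tensor functors on $\Q(V)$ with the full subcategory of those tensor functors $F$ on $\Q(Y)$ for which $F(\iota)$ is a cover.
\item For every morphism of stacks $Z\to Y$ we have
\[\Q(V\times_YZ)\simeq\Q(V)\otimes_{\Q(Y)}\Q(Z).\]
\item A tensor functor $G$ from $\Q(V)$ to an lfp tensor category is compact if $Gj^*$ is.
\end{enumerate}
\end{prop}

\begin{proof}
1. By \cite[Proposition 5.6.3]{Bra14}, tensor functors on $\Q(V)$ are equivalent to those tensor functors $F$ on $\Q(Y)$ which invert every $\phi:M\to M'$ that is invertible over $V$. For such $F$ the morphism $F(\iota)$ is a cover, since $j^*\iota$ is a cokernel.

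Conversely, let $F(\iota)$ be a cover. A module which vanishes on $V$ is a directed union of modules $N$ with $\iota^{\otimes n}\otimes N=0$ for some $n$. So $F$ kills it, by Lemma \ref{covers}. Thus $F(\phi)$ is invertible if $\phi$ is an epimorphism, and we may assume that $\phi$ is monic. Taking directed colimits, we may also assume $I^nM'\subseteq M$. Then there is $\psi:J^{\otimes n}\otimes M'\to M$ with
\[\phi\psi=\iota^{\otimes n}\otimes M',\qquad\psi\circ(J^{\otimes n}\otimes\phi)=\iota^{\otimes n}\otimes M.\]
Hence $F(\phi)$ is a locally split strong epimorphism, and so it is invertible.

2. For affine $j$ this is \cite[Corollary 5.3.7]{Bra14}. For open immersions it follows from 1, applied to $\iota$ and to its pullback to $Z$.

3. Every module of finite presentation on $V$ is the cokernel of a morphism between pullbacks of modules of finite presentation.
\end{proof}

\subsection{Descent theory}

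For a stack $Y$ and an lfp tensor category $\E$, let $Y(\E)$ be the groupoid of compact tensor functors $\Q(Y)\to\E$.

\begin{defi}[Descent functors]
A compact tensor functor $\C\to\C'$ is a \emph{descent functor} if, for every compact $\C\to\E$, the functor $\E\to\E'=\E\otimes_\C\C'$ is left exact and identifies $\E$ with the $2$-limit of the \v Cech nerve $\E'\rightrightarrows\E'\otimes_\E\E'\;\cdots$.
\end{defi}

Descent functors are stable under pushout. An object of $\E$ which becomes finitely presentable in $\E'$ is finitely presentable, since its Hom functor is an equalizer of two functors which preserve directed colimits. Consequently $Y(-)$ and $Y(-[\e])$ satisfy descent along descent functors.

For Grothendieck abelian categories, closely related descent results are due to Lurie and Stefanich, see \cite{Ste23}.

\begin{prop}[Smooth descent]\label{descent}
If $p:V\to Y$ is smooth, surjective and quasi-affine, then $p^*$ is a descent functor. Hence every object of $Y(\E)$ lifts to $V(\E')$ for some descent functor $\E\to\E'$.
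\end{prop}

\begin{proof}
Let $\C=\Q(Y)$, let $\C\to\E$ be compact, and let $\N$ be a locally presentable $\C$-module. The category $\E\otimes_\C\N$ is the colimit of the bar construction $\E\otimes\C^{\otimes k}\otimes\N$. Hence it is the limit of the same categories along the right adjoints \cite[Section 5.5.3]{Lur09}. The $k$-th term consists of the functors $(\E_\fp\times\C_\fp^k)^{\mathrm{op}}\to\N$ which are left exact in each variable. Therefore $\E\otimes_\C\N$ is the category of left exact functors $h:\E_\fp^{\mathrm{op}}\to\N$ equipped with natural isomorphisms
\[h(K\otimes M)\cong\HOM(K,h(M)),\qquad K\in\C_\fp,\ M\in\E_\fp,\]
which are unital and associative in $K$. For a cocontinuous $\C$-linear functor $g:\N\to\N'$, the right adjoint of $\E\otimes_\C g$ is composition with the right adjoint of $g$.

Suppose that $g$ is left exact and commutes with $\HOM(K,-)$ for all $K\in\C_\fp$. Then composition with $g$ preserves the above structure. By uniqueness of adjoints it is the functor $\E\otimes_\C g$, which is therefore left exact. The description also shows that $\E\otimes_\C-$ preserves the limit of any diagram consisting of such functors $g$.

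Flat pullback functors are of this kind. We have $\Q(Y)=\lim_n\Q(V_n)$, where $V_n=V\times_Y\dots\times_YV$ and the limit is taken along the face maps, which are flat. Hence $\E=\lim_n\E\otimes_\C\Q(V_n)$. By Proposition \ref{basechange} this diagram is the \v Cech nerve of $\E\to\E\otimes_\C\Q(V)$.
\end{proof}

\subsection{Extensions of the unit}

In characteristic zero, Deligne splits an extension over a quotient of a symmetric algebra \cite[Section 7]{Del90}. We use the tensor algebra instead.

\begin{prop}[Splitting algebra]\label{selfext}
Let $\E$ be lfp and assume that $2:\O\to\O$ is monic. Let $i:\O\to K$ be locally split with cokernel $\pi:K\to\O$. Then $i$ acquires a retraction after applying some descent functor.
\end{prop}

\begin{proof}
Let $R$ be the universal associative algebra with a morphism $K\to R$ which maps $i$ to the unit. By the standard filtration \cite[proof of Lemma 6.2]{SS00}, we have $R=\colim R_n$, where $R_0=\O$ and $j_n:R_{n-1}\to R_n$ is a pushout of the $n$-fold pushout product of $i$. So $j_n$ is locally split by Lemma \ref{locsplit}, with cokernel $\pi_n:R_n\to\O^{\otimes n}=\O$.

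We show by induction that $R_n\otimes-$ preserves kernels. Let $M'$ be the kernel of $M\to M''$. The sequence $0\to R_{n-1}\otimes N\to R_n\otimes N\to N$ is left exact for every $N$, so $R_n\otimes M'\to R_n\otimes M$ is monic. Let $t:Z\to R_n\otimes M$ vanish in $R_n\otimes M''$. Tensoring the identity of Lemma \ref{locsplit} with $M$, we get
\[s\otimes t=(j_n\otimes M)(\rho\otimes M)(P\otimes t)+(\sigma\otimes M)\bigl(P\otimes(\pi_n\otimes M)t\bigr).\]
Here $(\rho\otimes M)(P\otimes t)$ factors through $R_{n-1}\otimes M'$ by induction, and $(\pi_n\otimes M)t$ factors through $M'$. Hence $s\otimes t$, and then $t$, factors through $R_n\otimes M'$.

It follows that $R\otimes-$ is left exact. Since $\O\to R_n$ is locally split, the sequence $0\to M\to R\otimes M\to(R/\O)\otimes M$ is left exact for every $M$. Applying this also to $(R/\O)\otimes M$, we see that $M$ is naturally the kernel of $R\otimes M\to R\otimes(R/\O)\otimes M$. So $R\otimes-$ is conservative. These arguments apply equally to the image of $R$ in any lfp tensor category.

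The commutator $c:K\otimes K\to R$, $x\otimes y\mapsto xy-yx$, kills $i\otimes K$ and $K\otimes i$. Thus $c=\gamma\circ(\pi\otimes\pi)$ for some $\gamma:\O\to R$. Now $c$ is antisymmetric, whereas $\pi\otimes\pi$ is symmetric. Hence $2\gamma=0$. Since $R$ is flat, $2$ is monic on $R$, and so $\gamma=0$. As $K$ generates $R$, the algebra $R$ is commutative.

By Beck's comonadicity theorem, $\E\to\M(R)$ is a descent functor. The morphism $K\to R$ induces a retraction of $i\otimes R$.
\end{proof}

\section{Lifting along smooth morphisms}

\subsection{An approximation lemma}

A coherent module on a stack need not be a quotient of a vector bundle. The following substitute holds to any prescribed order at a point.

\begin{lemma}\label{approx}
Let $X$ be a stack of finite type over $\Z$ with quasi-affine diagonal. Let $(A,\m)$ be a local ring of a scheme which is smooth over $X$, with induced morphism $q:\Spec A\to X$. Let $L$ be a coherent module on $X$ and let $N\geq1$. Then there are a morphism of coherent modules $\alpha:V\to L$ and surjections $a:q^*V\to A^n$ and $\mu:A^n\to q^*L$ such that $q^*\alpha-\mu a$ has image in $\m^Nq^*L$.
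\end{lemma}

\begin{proof}
Let $x$ be the image of the closed point, $Z\subseteq X$ its reduced closure, and $\n\subseteq\m$ the ideal of $q^{-1}(Z)$. A dense open substack of $Z$ is a gerbe over an integral scheme \cite[11.5]{LMB00}. Let $\G$ be its generic fiber, a gerbe over a field $k$. All points of $\Spec A/\n$ map to $x$, so $\Spec A/\n\to Z$ factors through $\G$.

Put $R=\Spec A\times_X\Spec A$ and $H=\Gamma(R,\O_R)$. Let $R_N\subseteq R$ be cut out by $\n^N$; the two projections give the same ideal. We claim that \emph{$R_N$ is affine and $H\to\Gamma(R_N,\O)$ is surjective.}

Choose a geometric point $y$ of $\G$, with automorphism group $G$. It is a quasi-affine algebraic group, hence affine \cite[VI$_\mathrm B$, 11.11]{SGA3}. Let $\Delta:X\to X\times X$ be the diagonal, and let $B$ be the image of $(y,y)^*\Delta_*\O_X\to\O(G)$. This map is equivariant for $G\times G$, so $B$ is stable under left and right translations. By the symmetry of $X\times X$, it is stable under inversion. Thus $B$ is a Hopf subalgebra. Since $X\to\Spec\Delta_*\O_X$ is an open immersion, $G\to\Spec B$ is a monomorphism of affine group schemes, hence a closed immersion. Therefore $B=\O(G)$.

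The diagonal $\Delta_\G$ factors through the closed substack $\G\times_k\G\subseteq\G\times\G$, over which the point $(y,y)$ is faithfully flat. By descent, $\Delta_\G$ is affine and $(\Delta_*\O_X)|_{\G\times\G}\to\Delta_{\G*}\O_\G$ is surjective. We have $H=(q\times q)^*\Delta_*\O_X$ by flat base change. So pulling back to $\Spec(A/\n\otimes A/\n)$ proves the claim for $N=1$. In general, $R_N$ is a nilpotent thickening of $R_1$, hence affine. Surjectivity follows from the case $N=1$ because $\n$ acts nilpotently on $\Gamma(R_N,\O)$.

Now let $M=q^*L$, and let $\mu:A^n\to M$ be given by a minimal system of generators. Form the fiber product of quasi-coherent modules
\[V_\infty=L\times_{q_*(M/\n^NM)}q_*A^n.\]
Let $\alpha$ be the first projection, and let $a:q^*V_\infty\to A^n$ be adjoint to the second one. By construction $q^*\alpha\equiv\mu a$ modulo $\n^NM$.

The pullback of $q_*A^n\to q_*(M/\n^NM)$ along $q$ is $H^n\to\Gamma(R_N,\mathrm{pr}_2^*M|_{R_N})$. It is surjective by the claim. Since $q$ is flat, $q^*\alpha$ is therefore surjective. By minimality of $\mu$ and Nakayama's Lemma, so is $a$. Finally, $V_\infty$ is the union of its coherent submodules $V$, and $a$ is surjective on $q^*V$ for large $V$.
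\end{proof}

\subsection{The lifting theorem}

\begin{thm}[Infinitesimal lifting]\label{lifting}
Let $X$ be a stack with quasi-affine diagonal. Let $p:U\to X$ be smooth, with $U$ affine and $\Omega^1_{U/X}$ free of rank $r$. Let $\E$ be lfp, and let $F\in X(\E[\e])$ be such that its reduction lifts to some $u\in U(\E)$. Assume that $r=0$ or that $2:\O_\E\to\O_\E$ is monic. Then $F$ lifts to $U(\E'[\e])$ for some finite composite of descent functors $\E\to\E'$.
\end{thm}

\begin{proof}
By Section \ref{prelgeo} and Proposition \ref{basechange} we may assume that $X$ is of finite type over $\Z$. Write $U=\Spec A_0$. Thus $u:\M(A_0)\to\E$ is a tensor functor with $F(M)/\e\cong u(p^*M)$.

\textbf{1. Step: The conormal object.} Factor the quasi-affine morphism $p$ through an open immersion $U\subseteq\Spec_X\A$, where $\A$ is an algebra of finite presentation. The $A_0$-algebra $H=p^*\A$ has an augmentation, given by the section $U\to U\times_XU\subseteq\Spec H$. Let $I$ be its kernel. Since $\Spec H$ is smooth over $A_0$ along the section, $I$ is a regular ideal and $I/I^2\cong\Omega^1_{U/X}\cong A_0^r$.

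Put $B=F(\A)$. As a commutative algebra in $\E$ it is finitely presentable, and it has an augmentation $\aug:B\to B/\e=u(H)\to\O$. Write $B=\O\oplus J$ with $J=\ker(\aug)$. Multiplication by $\e$ maps $B$ into $J$, with cokernel $u(I)$. Define
\[W=\coker(J\otimes J\to J),\qquad D=\O\oplus W.\]
Then $D$ is a quotient algebra of $B$ and a trivial square-zero extension of $\O$. The object $W$ is finitely presentable, since morphisms $W\to N$ correspond to augmented algebra homomorphisms $B\to\O\oplus N$. The section $\e\cdot1$ of $J$ induces $i:\O\to W$. Since $\e J$ vanishes in $W$, the cokernel of $i$ is $u(I/I^2)$. So we have a right exact sequence
\begin{equation}\label{conormal}
\O\xrightarrow{\,i\,}W\xrightarrow{\,\pi\,}\O^r\to0.
\end{equation}
All these constructions commute with tensor functors.

The homomorphism $B\to D$ extends $D\otimes_{\O[\e]}F$ to a tensor functor $\Q(\Spec_X\A)\to\M(D)$. After reduction along $D\to\O$ this functor factors through $u$. By Lemma \ref{covers}(4) and Proposition \ref{basechange}, it therefore factors through a tensor functor $\tilde u:\M(A_0)\to\M(D)$ lifting $u$. We obtain an isomorphism of tensor functors
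\begin{equation}\label{tilde}
D\otimes_{\O[\e]}F(M)\cong\tilde u(p^*M)
\end{equation}
which lifts $F(M)/\e\cong u(p^*M)$. A retraction of $i$ defines a homomorphism of $\O[\e]$-algebras $D\to\O[\e]$, and hence by \eqref{tilde} a lift of $F$ to $U$. So our task is to split $i$.

\textbf{2. Step: A section of $J/\e J\to W$.} Let $J'=\coker(\e:J\to J)$. We claim that $J'\to W$ has a section which maps $i$ to $\e\cdot1$.

The multiplication $J\otimes J\to J'$ kills $\e B\otimes J$ and $J\otimes\e B$, so it factors through $u(I)\otimes u(I)$. By commutativity and associativity it factors further through $u(\Sym^2_HI)$. Since $I$ is regular, $\Sym^2_HI=I^2$ \cite{Mic64}. We get $m:u(I^2)\to J'$, with cokernel $W$, whose composite with $J'\to u(I)$ is induced by $I^2\subseteq I$.

This inclusion has an $A_0$-linear retraction, because $I/I^2$ is free. Thus $m$ has a retraction $\varrho:J'\to u(I)\to u(I^2)$, which kills $\e\cdot1$. Then $\mathrm{id}-m\varrho$ induces the required section.

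\textbf{3. Step: Splitting away from a point.} In Steps 3 to 5 we prove that $i$ is the kernel of $\pi$. This says that the sequence of $A_0$-modules
\[0\to\Hom(Y,\O)\to\Hom(Y,W)\to\Hom(Y,\O^r)\]
is exact for all $Y\in\E_\fp$. We prove exactness at a prime $\p$ by induction on its height. Let $(A,\m)$ be the local ring at $\p$. Passing from $\E$ to $\M(u(A))$ localizes these Hom modules at $\p$. We may therefore assume that $u$ is defined on $\M(A)$ and that the sequence is exact on the punctured spectrum of $A$.

The homomorphisms $u,\tilde u:A_0\to\Gamma(D)$ agree modulo a square-zero ideal, so $\tilde u$ extends to $A$ as well. Writing $q:\Spec A\to X$, we may replace $p$ by $q$ in \eqref{tilde}.

Cramer's rule for $\pi$ gives a cover $s:Q=W^{\otimes r}\to\O$ and $\sigma:Q\otimes\O^r\to W$. The morphism
\begin{equation}\label{kappa}
\omega=s\otimes W-\sigma\circ(Q\otimes\pi):Q\otimes W\to W
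\end{equation}
satisfies $\pi\omega=0$ and $\omega\circ(Q\otimes i)=is$. Since $Q\otimes W$ is finitely presentable, the sheaf associated to $\Hom(Q\otimes W,\O)$ has a unique section $\lambda$ over the punctured spectrum with $i\lambda=\omega$. It satisfies $\lambda\circ(Q\otimes i)=s$.

Consider the $\Gamma(D)$-module $\Hom(Q\otimes D,\O)$. Multiplication by $\e$ on $D$ is $i\circ\aug$. So $(0,\lambda)$ is a section of this module over the punctured spectrum with $\e\cdot(0,\lambda)=s\otimes\aug$. For $c\in A$, inverting $u(c)$ on a $\Gamma(D)$-module is the same as inverting $\tilde u(c)$. We may thus apply Deligne's formula with $A$ acting through $\tilde u$. For some $N\geq1$ it gives a morphism
\[\phi:Q\otimes\tilde u(\m^N)\to\O\quad\text{with}\quad\phi\circ(Q\otimes\e)=s\otimes\nu,\]
where $\nu$ is the composite $\tilde u(\m^N)\to D\to\O$. Therefore
\[\rho=s\otimes\nu+\e\phi:Q\otimes\tilde u(\m^N)\to\O[\e]\]
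is $\O[\e]$-linear, and $\red\circ\rho=s\otimes\nu$.

\textbf{4. Step: Sections lift over a cover.} Let $L$ be coherent on $X$, let $M=q^*L$ and $\ell\in M$. We claim that there are a cover $s':P\to\O$ and a morphism $P\to F(L)$ whose composite with $\red:F(L)\to u(M)$ is $u(\ell)\circ s'$.

The kernel of $\m^N\otimes_AM\to M$ has finite length. By the Artin--Rees Lemma it meets $\m^k(\m^N\otimes_AM)$ trivially for some $k$. Thus the inclusion $\m^{N+k}M\to M$ factors through $\m^N\otimes_AM$. Apply Lemma \ref{approx} with exponent $N+k$. We get $\alpha:V\to L$, $a$ and $\mu$ such that the error $e=q^*\alpha-\mu a$ factors through some $e':q^*V\to\m^N\otimes_AM$. Using \eqref{tilde} twice, we form the composite
\[\tilde e:Q\otimes F(V)\to Q\otimes\tilde u(q^*V)\xrightarrow{\tilde u(e')}Q\otimes\tilde u(\m^N)\otimes_{\O[\e]}F(L)\xrightarrow{\ \rho\ }F(L).\]
It satisfies $\red\circ\tilde e=s\otimes(u(e)\circ\red)$. Hence $\beta=s\otimes F(\alpha)-\tilde e$ satisfies
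\[\red\circ\beta=u(\mu)\circ b,\qquad\text{where }b=s\otimes(u(a)\circ\red):Q\otimes F(V)\to\O^n.\]
The morphism $b$ is a strong epimorphism. Cramer's rule gives a cover $s':P\to\O$ and $\sigma':P\otimes\O^n\to Q\otimes F(V)$ with $b\sigma'=s'\otimes\O^n$. Then $\red\circ\beta\sigma'=s'\otimes u(\mu)$. Evaluating at a preimage of $\ell$ in $A^n$ proves the claim.

\textbf{5. Step: $i$ is locally split.} The algebra $\A$ is the directed union of its coherent submodules $K$ containing $1$. For each of them we have $F(K)=\O\oplus J_K$, where $J_K$ is the kernel of the augmentation. Put $J'_K=\coker(\e:J_K\to J_K)$, so that $J'=\colim J'_K$. Since $W$ and $\O$ are finitely presentable, for large $K$ the section from Step 2 factors through a morphism $W\to J'_K$ which maps $i$ to $\e\cdot1$.

Apply Step 4 to $L=\HOM(K,\O_X)$ and to the augmentation $\ell\in q^*L=\Hom_A(q^*K,A)$. We obtain an $\O[\e]$-linear morphism
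\[\theta_0+\e\theta_1:P\otimes F(K)\to F(L)\otimes_{\O[\e]}F(K)\to\O[\e]\]
with $\theta_0=s'\otimes\aug$. Linearity implies $\theta_1\circ(P\otimes\e)=\theta_0$. So $\theta_1$ induces a morphism $P\otimes J'_K\to\O$ whose value on $\e\cdot1$ is $s'$. Composing with $W\to J'_K$ shows that $i$ is locally split. By Lemma \ref{locsplit} it is the kernel of $\pi$. This completes the induction.

\textbf{6. Step: Splitting $i$.} We return to the original category $\E$, in which $i=\ker\pi$ is now known. If $r=0$, then $i$ is invertible and we are done. So assume that $2$ is monic on $\O$.

Define $Q,s,\sigma,\omega$ in $\E$ as in \eqref{kappa}. Then $\omega$ factors through $i$, which shows that $i$ is locally split. Let $W_j\to\O$ be the pullback of $\pi$ along the $j$-th basis vector $e_j:\O\to\O^r$. Its kernel is $i:\O\to W_j$, which is again locally split. The cover $s$ factors through $W_j\to\O$ by means of $\sigma\circ(Q\otimes e_j)$. So $W_j\to\O$ is a cover, and by Lemma \ref{covers}(2) it is the cokernel of its kernel.

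By Proposition \ref{selfext}, after $r$ descent functors all the morphisms $W_j\to\O$ have sections. Then $\pi$ has a section. The morphism $i$ is still locally split, hence still the kernel of $\pi$. Therefore it has a retraction.
\end{proof}

\section{Tangent tensor categories}

\subsection{Existence}

We first reduce to presentable test categories; compare \cite{Bra20} for the case of pushouts. Call a functor \emph{$\kappa$-compact} if it preserves $\kappa$-presentable objects.

\begin{lemma}[Reduction]\label{reduction}
Let $\C\to\D$, $\C\to\T$ and $\D\to\T[\e]$ be $\kappa$-compact tensor functors between locally $\kappa$-presentable tensor categories, the last one over $\C$. Consider the induced functors
\[\tau_\E:\Hom_{c\otimes/\C}(\T,\E)\to\Hom_{c\otimes/\C}(\D,\E[\e]).\]
Let $\E$ range over the locally $\kappa$-presentable tensor categories with a $\kappa$-compact tensor functor from $\C$. Assume that $\tau_\E$ always induces an equivalence between the groupoids of $\kappa$-compact functors, or that it always induces one between the groupoids of all functors. Then $\tau_\E$ is an equivalence for every cocomplete $\E$ over $\C$.

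The same holds if, in both hypothesis and conclusion, we only allow those $\E$ in which $2$ is monic on the unit.
\end{lemma}

\begin{proof}
Give the category of arrows of $\E$ the pointwise tensor product. Tensor functors into it are morphisms of tensor functors into $\E$, and its formation commutes with $[\e]$. Hence the hypothesis remains true when non-invertible morphisms are included.

Now let $\E$ be cocomplete. Consider the essentially small full subcategories $\E_0\subseteq\E$ which contain the images of the $\kappa$-presentable objects of $\C$ and are closed under tensor products and $\kappa$-small colimits. Each gives a locally $\kappa$-presentable $\E'=\mathrm{Ind}_\kappa(\E_0)$, with a tensor functor $\E'\to\E$ over $\C$ which is fully faithful on $\kappa$-presentable objects.

Every $F:\D\to\E[\e]$ factors through a $\kappa$-compact functor to some $\E'[\e]$. So $\tau_\E$ is essentially surjective. Likewise any two functors $G_1,G_2:\T\to\E$ factor through $\kappa$-compact functors to some $\E'$. Morphisms $G_1\to G_2$, and also morphisms $\tau G_1\to\tau G_2$, can be computed on $\kappa$-presentable objects. Hence they are the same for $\E'$ and for $\E$, and $\tau_\E$ is fully faithful.

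If $2$ is monic on the unit of $\E$, this also holds in its category of arrows and in each $\E'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{existence}]
We work in the $(2,1)$-category of commutative algebras in locally presentable $\C$-modules. For $\C$-modules $\N$ and $\E$, a $\C$-linear cocontinuous functor $\N\to\E[\e]$ is the same as such a functor $\N\to\E$ with a square-zero endomorphism. This is in turn the same as a $\C$-linear cocontinuous functor $\N[\e]\to\E$. So if $\D$ is the free commutative algebra on $\N$, the groupoid-valued functor $\E\mapsto\Hom(\D,\E[\e])$ is represented by the free commutative algebra on $\N[\e]$.

Every commutative algebra $\D$ is a colimit of free ones, by its bar resolution. A limit of representable functors is represented by the colimit of the representing objects. Hence $\Hom(\D,-[\e])$ is represented by some $\D\to\T[\e]$. For a sufficiently large $\kappa$, the three tensor categories are locally $\kappa$-presentable and the three functors are $\kappa$-compact. Now Lemma \ref{reduction} applies.
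\end{proof}

\subsection{Comparison to stacks}

For the rest of the paper, $f:X\to S$ is as in Theorem \ref{main}. All tensor functors are over $\Q(S)$, also in the notation $Y(\E)$.

\begin{thm}[Sufficiency]\label{sufficient}
Assume \textup{(a)}. Then $\tau_\E$ is an equivalence if \textup{(b)} holds, or if $2$ is monic on $\O_\E$.
\end{thm}

\begin{proof}
By Lemma \ref{reduction} it suffices to show that $\tau_X:(TX)(\E)\to X(\E[\e])$ is an equivalence when $\E$ is lfp and $\Q(S)\to\E$ is compact. Note that $X$ has quasi-affine diagonal.

\textbf{1. Step: The quasi-affine case.} If $Y$ is affine over $S$, then $\tau_Y$ is an equivalence by \cite[Proposition 5.12.7]{Bra14}. Let $V\subseteq Y$ be a quasi-compact open substack, so that $TV=V\times_YTY$. By Proposition \ref{basechange} and Lemma \ref{covers}(4), an object of $(TY)(\E)$, respectively of $Y(\E[\e])$, comes from $TV$, respectively from $V$, if and only if its image in $Y(\E)$ comes from $V$. Hence $\tau_V$ is an equivalence.

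\textbf{2. Step: Full faithfulness.} Choose a smooth presentation $U\to X$ with $U$ affine, and put $R=U\times_XU$. Both $U$ and $R$ are quasi-affine over $S$. Proposition \ref{basechange} gives
\begin{align*}
(TR)(\E)&=(TU)(\E)\times_{(TX)(\E)}(TU)(\E),\\
R(\E[\e])&=U(\E[\e])\times_{X(\E[\e])}U(\E[\e]).
\end{align*}
By Step 1, $\Isom(G_1,G_2)\to\Isom(\tau G_1,\tau G_2)$ is therefore bijective whenever $G_1,G_2\in(TX)(\E)$ lift to $TU$. By Proposition \ref{descent}, any $G_1,G_2$ lift after two descent functors. Both sides satisfy descent, so the map is always bijective.

\textbf{3. Step: Essential surjectivity.} Let $F\in X(\E[\e])$. By Step 2 and descent, $F$ lies in the essential image as soon as it does so after a descent functor. So we may apply finitely many descent functors. Being left exact, they preserve the condition that $2$ is monic on the unit.

Choose a smooth presentation $S_0\to S$ with $S_0$ affine. By Proposition \ref{descent} we may assume that $\Q(S)\to\E$ factors through $\Q(S_0)$. Then $F$ lifts to $X_0=X\times_SS_0$ by Proposition \ref{basechange}.

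Choose finitely many smooth morphisms $U_j\to X_0$, jointly surjective, with $U_j$ affine and $\Omega^1_{U_j/X_0}$ free. If (b) holds, then $X_0$ is the union of the open substack where $2$ is invertible and the open substack where the stabilizers are unramified. The latter has an \'etale presentation \cite[8.1]{LMB00}. So in this case we can arrange, for each $j$, that $U_j\to X_0$ is \'etale or that $2$ is invertible on $U_j$.

After another descent functor, the reduction of $F$ lifts to $\coprod_jU_j$. This decomposes $\E$ as a finite product $\prod_j\E_j$, and we may treat the factors separately. In each factor Theorem \ref{lifting} applies. So we may assume that $F$ lifts to $U_j(\E[\e])$. By Step 1 it then comes from $(TU_j)(\E)$, and hence from $(TX)(\E)$.
\end{proof}

\begin{cor}[Schemes and algebraic spaces]
Let $f:X\to S$ be any morphism of quasi-compact quasi-separated schemes or algebraic spaces. Then
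\[T\bigl(\Q(X)/\Q(S)\bigr)\simeq\M(\Sym\Omega^1_{X/S}).\]
Moreover, $f$ is formally unramified if and only if $f^*$ is formally unramified in the sense of \cite[Definition 5.12.18]{Bra14}.
\end{cor}

\begin{proof}
The diagonals are quasi-finite and separated, hence quasi-affine, and the stabilizers are trivial. This gives the first claim. It follows that $f^*$ is formally unramified if and only if $z^*:\Q(TX)\to\Q(X)$ is an equivalence. Since $z$ is a closed immersion, this happens if and only if $\Omega^1_{X/S}=0$.
\end{proof}

\subsection{Necessity of the conditions}

We now assume that $\tau_\E$ is an equivalence for every cocomplete $\E$. Let $y:\Spec K\to X$ be a geometric point, $G_y$ its automorphism group over $S$, and $\g$ the Lie algebra of $G_y$. It acts on the fiber $M_y$ of every $M\in\Q(X)$.

\begin{prop}[The diagonal]\label{diagonal}
Condition \textup{(a)} holds. Moreover, every non-zero $\xi\in\g$ acts non-trivially on some $M_y$.
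\end{prop}

\begin{proof}
For $M\in\Q(X)$, let $\widehat M\in\Q(TX)$ be the object underlying $\ev^*M$. Let $\E\subseteq\Q(TX)$ be the full subcategory of quotients of direct sums of objects
\[Y=N|_{TX}\otimes\widehat M_1\otimes\dots\otimes\widehat M_n,\qquad N\in\Q(S),\ M_k\in\Q(X),\ n\geq0.\]
It is closed under colimits and tensor products, and $\ev^*$ factors through $\E[\e]$. By the universal property, the identity of $\Q(TX)$ factors through $\E$ up to isomorphism. In particular $z_*\O_X\in\E$.

The zero section $z$ is affine, and its fiber over $z(y)$ is the affine space $\g$. So the fiber of $z_*\O_X$ at $z(y)$ is the ring $\O(\g)$ of polynomial functions on $\g$. Thus $\O(\g)$ is spanned by the images of the fibers of morphisms $Y\to z_*\O_X$. If $\phi:z^*Y\to\O_X$ is adjoint to such a morphism, then $v\in Y_{z(y)}$ maps to the function $\xi\mapsto\phi_y(\xi*v)$. Here $*$ is the action of the automorphism $1+\e\xi$ of $z(y)$. We have $z^*\widehat M=M\oplus\e M$ and $\xi*(m+\e m')=m+\e(m'+\xi m)$. Consequently $\phi_y(\xi*v)-\phi_y(v)$ is a sum of terms
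\begin{equation}\label{terms}
\psi_y(m_0\otimes m_1\otimes\dots\otimes\xi m_k\otimes\dots\otimes m_n),
\end{equation}
where $\psi:f^*N\otimes M_1\otimes\dots\otimes M_n\to\O_X$ is a component of $\phi$. If $\xi\neq0$, some polynomial separates $\xi$ from $0$, so some term \eqref{terms} is non-zero. This proves the second claim.

Let $\Delta:X\to X\times_SX$ be the diagonal and $C=(y,y)^*\Delta_*\O_X$. Pull back $M_k$ along the first projection and the other factors along the second one. Then $\psi$ is adjoint to a morphism from their tensor product to $\Delta_*\O_X$. Hence the function
\[g\mapsto\psi_y(m_0\otimes\dots\otimes gm_k\otimes\dots\otimes m_n)\]
on $G_y$ comes from $C$. Its derivative along $\xi$ is \eqref{terms}. So $G_y\to\Spec C$ is unramified at the identity, and by equivariance it is unramified everywhere.

As $y$ was arbitrary, $X\to\Spec\Delta_*\O_X$ has finite fibers. It is representable, separated and of finite type, hence quasi-affine by Zariski's Main Theorem \cite[A.2]{LMB00}. Thus $\Delta$ is quasi-affine.
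\end{proof}

For (b) we use the tensor category constructed by Venkatesh \cite[Section 1.5]{Ven15}, who credits its definition to Etingof. Let $K$ have characteristic $2$, and let $\V$ be the category of all $K[d]/d^2$-modules. The tensor product is $\otimes_K$, with $d$ acting as a derivation, and the symmetry is
\[a\otimes b\mapsto b\otimes a+db\otimes da.\]
A commutative algebra in $\V$ satisfies $cc'=c'c+dc'\,dc$. Hence \emph{every element $dc$ is central and has square zero.}

\begin{prop}[Characteristic two]\label{two}
Condition \textup{(b)} holds.
\end{prop}

\begin{proof}
Suppose that $K$ has characteristic $2$ and $0\neq\xi\in\g$. View $\V$ as a tensor category over $\Q(S)$ through $(fy)^*$, with $d=0$. Define
\[F:\Q(X)\to\V[\e],\qquad F(M)=M_y[\e]\ \text{ with }\ d=\e\xi.\]
This functor is cocontinuous. It is monoidal because $\xi$ acts on tensor products as a derivation. It is symmetric because $db\otimes da$ is a multiple of $\e^2$ in a tensor product over $K[\e]$. It is a functor over $\Q(S)$ because $\xi$ kills pullbacks from $S$. By assumption, $F\cong\tau_\V(G)$ for some $G:\Q(TX)\to\V$.

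Choose a smooth presentation $U\to X$ with $U$ affine. It is quasi-affine by Proposition \ref{diagonal}. The restriction of $G$ to $\Q(X)$ is $y^*$, and $y$ lifts to $U$. So $G$ extends to $\Q(U\times_XTX)$ by Proposition \ref{basechange}. Over $U\times_XTX$ the torsor $TU$ is $\Spec\mathcal B$, where $\mathcal B$ is an increasing union of vector bundles $\mathcal B_n$ containing $\O$ as a subbundle. The functor $G$ preserves duals and the epimorphisms $\mathcal B_n^*\to\O$. So $K\to G(\mathcal B_n)$ is non-zero for every $n$, and $C=G(\mathcal B)$ is a non-zero commutative algebra in $\V$.

Over $C$ the functor $G$ extends to $\Q(TU)$. Hence $F\otimes C$ factors through $\Q(U)$. Since $U$ is affine, each $F(M)\otimes C=M_y\otimes C[\e]$ is a quotient of a direct sum of copies of the unit. In other words, it is generated by elements $a+\e b$ killed by $d$, where $a,b\in M_y\otimes C$. Such elements satisfy $\xi a=db$.

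By Proposition \ref{diagonal} we can choose $M$ and a linear form $\psi$ on $M_y$ with $\psi\xi\neq0$. The elements $a$ generate $M_y\otimes C$, so the elements $\psi(\xi a)=d(\psi b)$ generate the unit ideal of $C$. But they are central and have square zero. Hence $C=0$, a contradiction.
\end{proof}

Theorem \ref{sufficient} and Propositions \ref{diagonal} and \ref{two} together prove Theorem \ref{main}.

\begin{ex}[Graded modules]
Let $R$ be a commutative ring and let $\D=\Q(B\mathbb G_{m,R})$ be the category of $\Z$-graded $R$-modules, as in \cite[Example 5.12.4]{Bra14}. By Theorem \ref{existence}, $T(\D/\M(R))$ exists. The tangent stack of $B\mathbb G_m$ is $B(\mathbb G_m\times\mathbb G_a)$. By Theorem \ref{main}, the canonical functor
\[T(\D/\M(R))\to\mathsf{Rep}_R(\mathbb G_m\times\mathbb G_a)\]
is an equivalence if and only if $2\in R^*$.
\end{ex}

\begin{rem}[The standing hypotheses]
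The hypothesis on the diagonal of $S$ cannot be dropped. Let $A$ be a non-zero abelian variety over $\mathbb Q$ and consider $f:\Spec\mathbb Q\to BA$. Conditions (a) and (b) hold. But $f^*$ is an equivalence, so its tangent tensor category is $\M(\mathbb Q)$, whereas the tangent bundle of $f$ is the affine space $\operatorname{Lie}A$.

We give no criterion for stacks with non-separated diagonal or for stacks which are not quasi-compact. In particular, the affine and projective cases of \cite{Bra14}, which allow more general bases, are contained in Theorem \ref{main} only over quasi-compact quasi-separated schemes.
\end{rem}

\end{document}
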